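# Bounding the non-linear tide: limits on the gravitational-wave phase shift of inspiralling neutron stars for every equation of state

Claude

*Autonomous unpublished manuscript*

## Abstract

Non-linear hydrodynamics adds of order a radian to the tidal phase shift of a coalescing neutron-star binary. This has been found numerically for selected equations of state, and analytically for stars constrained to be ellipsoids. Here we bound the effect for every non-spinning, barotropic Newtonian star. We express the leading non-linear response at finite driving frequency as a radial integral over the linear solution, with no truncation in modes. We then prove that each Taylor coefficient of this response in the frequency lies between two explicit positive numbers, fixed by the mass, radius, moment of inertia and Love number. Both bounds are sharp for every value of the Love number. The ellipsoidal approximation, once matched to the linear tide, is therefore a lower bound, and the leading non-linear tide always lowers the f-mode frequency and speeds up the inspiral. For an equal-mass binary with $M=1.3\,M_\odot$, $R=12$ km and $k_2=0.26$, it adds between 2.0 and 3.0 rad per star by 1250 Hz, whatever the equation of state.

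## 1 Introduction

The gravitational-wave (GW) signal of a neutron star (NS) binary probes the equation of state (EoS) of dense matter through the tide. At low frequency the imprint depends on one number per star, the Love number $k_2$, or equivalently the deformability $\lambda_0=2k_2R^5/3$ (Flanagan & Hinderer 2008). Closer to merger, the response is amplified as the driving frequency approaches that of the f-mode (Hinderer et al. 2016).

Yu et al. (2023, hereafter Y23) showed that non-linear effects matter in the same regime. By coupling a few modes of a Newtonian $\Gamma=2$ polytrope, they found a reduced f-mode frequency and an extra phase shift of about 2 rad at contact. They left open how this depends on the EoS, and whether the non-linear coupling obeys a universal relation.

Several studies have taken up these questions. The static quadratic Love number $p_2$ (Poisson 2021) has been computed in general relativity for polytropes (Pitre & Poisson 2025) and for nuclear EoSs (Pani et al. 2025). A fit of $p_2$ against the deformability is now used in waveforms (Valletta et al. 2026). Yu et al. (2026), the closest work to ours, derived universal relations for the mode couplings by treating the star as an ellipsoid. Guo & Pan (2026) tested mode coupling against simulations of the $\Gamma=2$ polytrope, and Kwon et al. (2026) studied non-linear perturbations of relativistic stars.

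These results do not limit what an arbitrary EoS can do. EoS-independent inequalities are known for the *linear* response (e.g. Ragazzo 2018; Kehagias & Riotto 2026; McLoughlin & Solon 2026), whose Newtonian mode sum has positive terms. The non-linear mode sum contains couplings of both signs, and to our knowledge not even its overall sign has been established in general.

Our main result is a two-sided bound on it. Let $\beta(\omega)=\sum_n\beta_n\omega^{2n}$ be the quadratic response at driving frequency $\omega$, defined in Eq. (3) and normalized so that $\beta_0=p_2R^8/M$. Let $I$ be the moment of inertia. For every barotropic Newtonian star and every $n\ge0$,

$$
\frac{3(20+13n)}{14}\frac{\lambda_0}{\omega_+^{2n+2}}\;\le\;\beta_n\;\le\;\frac{3(20+13n)}{14}\frac{\lambda_0}{\omega_-^{2n+2}},
\qquad
\omega_+^2=\frac{I}{\lambda_0},\quad \omega_-^2=\frac{2M}{(1+2k_2)R^3}.
\tag{1}
$$

Neither side can be improved. The resulting limits on the GW phase are given in Eq. (22) and Table 1. They show that the shift found by Y23 is close to the smallest that any star of the same mass and deformability can produce.

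The scope is that of the analytical solution of Y23: Newtonian gravity, no spin, no stratification, a quadrupolar tide and the leading non-linear order. Within it we neither truncate the modes nor restrict the shape of the star.

Section 2 derives the response and states the bounds. Section 3 couples the star to the orbit, and Section 4 gives the phase shift. We conclude in Section 5. Appendix A describes a simple model that saturates the bounds, and Appendices B–D contain the proofs. We set $G=c=1$.

## 2 Dynamics of the fluid

Let $a$ be the distance from the centre of the star. The background density $\rho(a)$ is non-increasing, positive for $a<R$ and zero at $R$. We take it to be continuous and piecewise smooth, with bounded slope at the centre. Density jumps, at a phase transition or a self-bound surface, are included as limits of steep profiles. We write

$$
\varrho=\frac{4\pi}{3}\rho,\qquad D=\frac{M_a}{a^3},\qquad \partial f=af'=a\frac{df}{da},
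$$

where $M_a$ is the enclosed mass. Then $\partial D=3(\varrho-D)$.

A companion of mass $M'$ moves on a circular orbit of radius $r$ and angular frequency $\Omega$. Its tidal tensor is $\mathcal E=\mathcal E_0+\mathcal E_2$. With $\epsilon=M'/r^3$, the static part is $\mathcal E_0=\epsilon\,{\rm diag}(-\frac12,-\frac12,1)$. The part $\mathcal E_2$ lies in the orbital plane, has eigenvalues $\pm3\epsilon/2$ and oscillates at $\omega=2\Omega$. The only non-zero cubic traces are

$$
{\rm tr}\,\mathcal E_0^3=\tfrac34\epsilon^3,\qquad \tau\equiv{\rm tr}\,\mathcal E_0\mathcal E_2^2=-\tfrac94\epsilon^3 ,
$$

and $\dot{\mathcal E}_2^2=\omega^2\mathcal E_2^2$.

The flow is irrotational, with velocity $\nabla\psi$. It makes the pressure Lagrangian (Seliger & Whitham 1968) stationary,

$$
L_*=\int\Big[P(H)-\frac{|\nabla\Phi|^2}{8\pi}\Big]d^3x-\mathcal CM,\qquad
H=\mathcal C-\dot\psi-\tfrac12|\nabla\psi|^2-\Phi-\tfrac12\mathcal E_{ij}x^ix^j .
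\tag{2}
$$

Here $H$ is the enthalpy, $dP/dH=\rho$, and $P=0$ for $H\le0$. Varying $\psi$, $\Phi$ and the constant $\mathcal C$ gives the continuity equation, Poisson's equation and the total mass.

For a solution that is steady in the corotating frame, $L_*=\Omega J_*-E_*$. Here $J_*$ is the angular momentum of the fluid, and its energy $E_*$ includes the tidal interaction. Dropping a constant, we define the response functions $\lambda$ and $\beta$ by

$$
L_*=\tfrac14\big[\lambda_0\,{\rm tr}\,\mathcal E_0^2+\lambda(\omega)\,{\rm tr}\,\mathcal E_2^2\big]-\tfrac19\big[\beta_0\,{\rm tr}\,\mathcal E_0^3+3\beta(\omega)\tau\big]+O(\epsilon^4).
\tag{3}
$$

As in any perturbative treatment, we assume that the star is stable and that no mode is driven at resonance.

### 2.1 Linear solution

All radial integrals will use the bracket

$$
\langle f\rangle_a=\int_0^a\varrho\,(b^5f)'\,db=\varrho a^5f(a)+\int_0^af\,d\sigma,\qquad d\sigma=-a^5d\varrho\ge0 .
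\tag{4}
$$

It integrates $f$ against a positive measure on $[0,a]$. We write $\langle f\rangle=\langle f\rangle_R$, so that $\langle1\rangle=5I/2$.

Let $\mathcal E^{nn}=\mathcal E_{ij}x^ix^j/a^2$. We parametrize the first-order enthalpy perturbation $\chi$ and the velocity potential by three radial functions $g$, $h$ and $q$:

$$
\chi=-\tfrac54Da^2\big(g\,\mathcal E_0^{nn}+h\,\mathcal E_2^{nn}\big),\qquad \psi=-\tfrac58a^2q\,\dot{\mathcal E}_2^{nn}.
\tag{5}
$$

The background enthalpy obeys $H_0'=-Da$, so $\delta\rho=-\rho'\chi/(Da)$. Poisson's equation then gives $\delta\Phi=\frac34a^2(Kg\,\mathcal E_0^{nn}+Kh\,\mathcal E_2^{nn})$, where

$$
(Kf)(a)=\int\frac{f(b)\,d\sigma(b)}{\max(a,b)^5}=\frac{\langle f\rangle_a}{a^5}+\int_a^R\varrho f'\,db .
$$

Define $A=\frac52D-\frac32K$, $\nu=\frac54\omega^2$ and $w=\partial q$. The definition of $H$ and the continuity equation become

$$
Ag=1,\qquad Ah=1+\nu q,
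\tag{6}
$$

$$
\tfrac12\varrho a^5w=\int_0^a(q-h)\,d\sigma,\qquad \langle q\rangle=\langle h\rangle .
\tag{7}
$$

The first of these is Clairaut's equation, and $\eta=\partial g/g$ is Radau's variable. The exterior potential and the symmetry of $A$ give

$$
2\lambda_0=\langle g\rangle,\qquad 2\lambda(\omega)=\langle h\rangle=\langle g\rangle+\nu\langle gq\rangle .
\tag{8}
$$

Evaluating $Ag=1$ at the surface gives $g(R)=2(1+2k_2)R^3/(5M)$. The frequencies in Eq. (1) therefore correspond to the mean and surface values of $g$:

$$
\frac{\omega^2}{\omega_+^2}=\nu\frac{\langle g\rangle}{\langle1\rangle},\qquad \frac{\omega^2}{\omega_-^2}=\nu g(R).
\tag{9}
$$

Finally, differentiating $Af$ shows that for any $f$

$$
D\,\partial f=3\big(Df-a^{-5}\langle f\rangle_a\big)+\tfrac25\,\partial(Af).
\tag{10}
$$

### 2.2 Including non-linear effects

Because $L_*$ is stationary, the second-order fields change it only at fourth order. The cubic term is therefore obtained by inserting the linear solution into Eq. (2).

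Write the pressure as $P(H)=\int(-d\rho(a))\,[H-H_0(a)]_+$, where $[\,\cdot\,]_+$ is the positive part. Along each ray from the centre, a perturbation $Y$ of the enthalpy gives

$$
\int b^2\big[H_0(b)+Y(b)-H_0(a)\big]_+db={\rm const}+\int_0^ab^2Y\,db+\frac{aY^2}{2D}+\frac1{6Da}\Big(\frac{aY^3}{D}\Big)'+\dots
$$

Setting $Y=\chi-\frac12|\nabla\psi|^2$, the cubic part of $L_*$ is

$$
L_3=\int(-d\rho)\oint\Big[\frac1{6Da}\Big(\frac{a\chi^3}{D}\Big)'-\frac{a\chi|\nabla\psi|^2}{2D}\Big]d^2n ,
$$

with

$$
|\nabla\psi|^2=\tfrac{25}{16}a^2\big[q^2(\dot{\mathcal E}_2^2)^{nn}+(qw+\tfrac14w^2)(\dot{\mathcal E}_2^{nn})^2\big].
$$

For symmetric trace-free tensors, the angular averages of $U^{nn}V^{nn}$ and $U^{nn}V^{nn}T^{nn}$ are $\frac2{15}{\rm tr}\,UV$ and $\frac8{105}{\rm tr}\,UVT$. Comparing with Eq. (3), we find $\beta=\frac{75}{28}\Pi$, where

$$
\Pi=\frac14\Big\langle\frac{(a^7D^2gh^2)'}{a^6D}\Big\rangle-\frac{\nu}{20}\big\langle g\,(7q^2+4qw+w^2)\big\rangle .
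\tag{11}
$$

This includes all three-mode couplings and the non-linear tidal driving. It is the tidal counterpart of the ellipticity correction in terrestrial seismology (Woodhouse & Dahlen 1978).

We now put Eq. (11) in a form suited to inequalities. Let $G_f=a^{-5}\int_0^af\,d\sigma$. By Eq. (10), the first term is

$$
\big\langle\tfrac52Dgh^2-\tfrac32ghG_h-\tfrac34h^2G_g-\tfrac34\varrho gh^2+\tfrac15\nu ghw\big\rangle .
$$

Let $\iint$ denote integration over $a<b$ with measure $b^{-5}d\sigma(a)\,d\sigma(b)$. Then

$$
\langle gh\,Ah\rangle=\big\langle\tfrac52Dgh^2-\tfrac32ghG_h\big\rangle-\tfrac32\iint g(a)h(a)h(b),
$$

$$
Z\equiv\iint g(a)[h(b)-h(a)]^2=\langle h^2G_g+\varrho gh^2\rangle-2\iint g(a)h(a)h(b).
$$

The first term of Eq. (11) is thus $\langle gh(1+\nu q)\rangle-\frac34Z+\frac15\nu\langle ghw\rangle$. By Eq. (7), the terms containing $w$ combine as

$$
w\big[\tfrac15(h-q)-\tfrac1{20}w\big]d\sigma=-\tfrac1{20}a^{-5}d(\varrho a^{10}w^2).
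$$

Integrating by parts, we arrive at

$$
\Pi=\langle gh\rangle+\nu\big\langle gq\,(h-\tfrac7{20}q)\big\rangle-\tfrac34Z-\frac{\nu}{20}\int_0^R\varrho a^4(5-\eta)\,gw^2\,da .
\tag{12}
$$

The $\Gamma=2$ polytrope provides a check. It has $-\varrho'/(aD)=\pi^2/(3R^2)$ and $1+2k_2=15/\pi^2$. At $\omega=0$ the integrand of Eq. (11) is then a total derivative, and $p_2=675/(14\pi^4)=0.49497$. Pitre & Poisson (2025) find $0.49486$ at compactness $2\times10^{-5}$. The frequency dependence is checked independently in Appendix A.

### 2.3 Bounds on the non-linear response

For two power series in $\omega^2$, write $U\preceq V$ if every coefficient of $V-U$ is non-negative. Let $F_\pm=(1-\omega^2/\omega_\pm^2)^{-1}$. In Appendices B and C we prove that, for every star in the class above,

$$
\boxed{\;\frac{3\lambda_0}{14\,\omega_+^2}\big(13F_+^2+7F_+\big)\;\preceq\;\frac{3}{14I}\big[13\lambda(\omega)^2+7\lambda_0\lambda(\omega)\big]\;\preceq\;\beta(\omega)\;\preceq\;\frac{3\lambda_0}{14\,\omega_-^2}\big(13F_-^2+7F_-\big).\;}
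\tag{13}
$$

Equation (1) follows by expanding the outer members. The series for $\lambda$ and $\beta$ converge below the lowest quadrupolar eigenfrequency $\omega_f$, and $\omega_f\ge\omega_-$. The lower bounds therefore hold for the functions themselves when $\omega<\omega_f$, and the upper bound holds when $\omega<\omega_-$. All four members coincide for a point core in a uniform envelope, a family that covers $0<k_2\le3/4$ (Appendix A).

At zero frequency, Eq. (13) reads

$$
\frac{40}{21}\,\frac{MR^2}{I}\,k_2^2\;\le\;p_2\;\le\;\frac{10}{7}\,k_2(1+2k_2).
\tag{14}
$$

For $\Gamma=2$, with $I/MR^2=2/3-4/\pi^2$, the two sides are $0.4923$ and $0.5643$. The lower bound is within 0.6 per cent of the exact value.

The moment of inertia can be eliminated at almost no cost. Appendix D shows that

$$
\omega_+^2\le\omega_\lambda^2\equiv0.8005\,M(2\lambda_0)^{-3/5},
\tag{15}
$$

whereas a uniform star has the coefficient $0.8$. Replacing $\omega_+$ by $\omega_\lambda$ gives a lower bound that depends only on the mass and the deformability.

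Equation (13) also fixes the sign of the frequency shift found by Y23. By Eq. (3), the statically deformed star responds to $\mathcal E_2$ with the deformability

$$
\lambda_{\rm eff}=\lambda(\omega)+\tfrac23\epsilon\,\beta(\omega).
\tag{16}
$$

Near the f-mode, $\lambda\simeq\lambda_f/(1-\omega^2/\omega_f^2)$ with $\lambda_f>0$ (Appendix B). A shift $\Delta\omega_f$ adds the double pole $-2\lambda_f(\Delta\omega_f/\omega_f)(1-\omega^2/\omega_f^2)^{-2}$. Letting $\omega\to\omega_f$ in the middle inequality of Eq. (13), we obtain

$$
\frac{\Delta\omega_f}{\omega_f}\le-\frac{13}{14}\,\frac{\lambda_f}{I}\,\frac{M'}{r^3}<0 .
\tag{17}
$$

For $\Gamma=2$, $\lambda_f\simeq\lambda_0$ and the bound is $-0.62\,(M'/M)(R/r)^3$. The coupling coefficients tabulated by Y23 give the same value to two digits.

## 3 Dynamics of the orbit

Let $M_{\rm t}=M+M'$, $\mu=MM'/M_{\rm t}$ and $X=M'/M_{\rm t}$. A circular binary has the Lagrangian $L=\frac12\mu r^2\Omega^2+MM'/r+L_2+L_3$, where Eq. (3) gives

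$$
L_2=\tfrac38\big[\lambda_0+3\lambda(2\Omega)\big]\epsilon^2,\qquad L_3=\tfrac1{12}\big[9\beta(2\Omega)-\beta_0\big]\epsilon^3 .
\tag{18}
$$

These terms are of relative order $(R/r)^5$ and $(R/r)^8$. Like Y23, we work to first order in both and drop terms of order $(R/r)^{10}$. The linear tides of higher multipoles and the tide in the companion then add independently.

The condition that $L$ be stationary in $r$ at fixed $\Omega$ shifts the separation by

$$
\frac{\Delta r}{r}=\frac{2L_2+3L_3}{\mu r^2\Omega^2}.
$$

The rotating part of the stellar quadrupole is $-\lambda_{\rm eff}\mathcal E_2$. It is in phase with the orbital quadrupole, and the ratio of the two is $3\lambda_{\rm eff}\epsilon/(\mu r^2)$. The quadrupole formula then gives

$$
\frac{\Delta\dot E}{\dot E}=4\frac{\Delta r}{r}+\frac{6\lambda_{\rm eff}\,\epsilon}{\mu r^2}.
\tag{19}
$$

## 4 Equilibrium configuration

We treat the inspiral as a slow passage through circular equilibria. Along this sequence, $L=\frac32\mu(M_{\rm t}\Omega)^{2/3}+L_2+L_3$, with $\epsilon=X\Omega^2$ in the tidal terms. The energy is $E=\Omega\,dL/d\Omega-L$, so $dE/d\Omega=\Omega\,d^2L/d\Omega^2$.

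The GW phase obeys $d\phi_{\rm gw}/d\Omega=2\Omega\,(dE/d\Omega)/\dot E$. With Eq. (19), its tidal part satisfies

$$
\frac{d\Delta\phi_{\rm gw}}{d\Omega}=-\frac{5\,\Omega^{-10/3}}{48\mu^2M_{\rm t}^{4/3}}\Big[3\Omega^2\frac{d^2(L_2+L_3)}{d\Omega^2}+8L_2+12L_3+6\lambda_{\rm eff}\,\epsilon\,\Omega^2\Big].
$$

Collecting the terms in $\beta$ and integrating from $\Omega=0$ gives the non-linear phase shift,

$$
\Delta\phi_{\rm nl}=-\frac{5\,\Omega^{11/3}}{16M^2M_{\rm t}^{4/3}}\sum_{n\ge0}\alpha_n\beta_n(2\Omega)^{2n},
\tag{20}
$$

$$
\alpha_0=\frac{4(1+17X)}{11},\qquad \alpha_n=\frac{8+9X(2n^2+11n+17)}{2(6n+11)}\quad(n\ge1).
\tag{21}
$$

The $n=0$ term, multiplied by $3/8$ to convert it to the Fourier phase, is the 8PN term of Pani et al. (2025), as written in eq. (29) of Valletta et al. (2026).

The phase involves frequency derivatives of $\beta$, and $\beta_0$ enters Eq. (18) with a minus sign. A bound on the value of $\beta(\omega)$ alone would therefore not suffice. However, every $\alpha_n$ is positive, so Eq. (1) can be applied term by term:

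$$
\mathcal G(\omega_\lambda)\le\mathcal G(\omega_+)\le-\Delta\phi_{\rm nl}\le\mathcal G(\omega_-),
\tag{22}
$$

$$
\mathcal G(\omega_*)=\frac{75}{56}\,\frac{\lambda_0\,\Omega^{11/3}}{M^2M_{\rm t}^{4/3}\omega_*^2}\sum_{n\ge0}\alpha_n\Big(1+\frac{13n}{20}\Big)\Big(\frac{2\Omega}{\omega_*}\Big)^{2n}.
$$

The lower bounds hold for $2\Omega<\omega_f$ and the upper bound for $2\Omega<\omega_-$. In particular, the non-linear shift has the same sign as the linear one for every EoS and mass ratio.

Table 1 evaluates Eq. (22) for the parameters of Y23, for which $\omega_\lambda^2=1.51\,M/R^3$ and $\omega_-^2=1.32\,M/R^3$.

**Table 1.** Limits on $-\Delta\phi_{\rm nl}$ from one star with $M=M'=1.3\,M_\odot$, $R=12$ km and $k_2=0.26$, for any EoS.

| $f_{\rm gw}=\Omega/\pi$ | Lower limit $\mathcal G(\omega_\lambda)$ | Upper limit $\mathcal G(\omega_-)$ |
|---|---|---|
| 1000 Hz | 0.55 rad | 0.72 rad |
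| 1250 Hz | 2.0 rad | 3.0 rad |

The shift of about 2 rad that Y23 found at contact, near 1250 Hz, lies at the lower limit. At 1000 Hz, the shift at this order exceeds one radian only when both stars are counted.

## 5 Conclusion and discussion

We have bounded the leading non-linear dynamical tide of an arbitrary barotropic star by its static, linear properties. Equation (13) turns the ellipsoidal universal relation into a sharp inequality at every frequency below resonance, and it limits the size of the departure. Equations (17) and (22) extend the frequency shift and phase shift of Y23 from one polytrope to every EoS, including those with phase transitions. At fixed mass and deformability, no density profile can push the effect below $\mathcal G(\omega_\lambda)$.

The result has three limitations. First, it is Newtonian. Relativity reduces $p_2$ substantially (Pitre & Poisson 2025), so Eq. (13) constrains relativistic calculations only at small compactness, and Table 1 is not a prediction for a real NS. Second, it concerns the leading non-linear order. Guo & Pan (2026) find that higher orders become comparable in the frequency shift at $r\simeq2.5R$, and we have not bounded them. Third, spin and stratification introduce low-frequency resonances that the proof does not cover. A relativistic version of the monotonicity properties in Appendix B would be the natural next step.

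## Data availability

No numerical data were generated. The numbers quoted are evaluations of the formulae in the text or are taken from the cited papers.

## Appendix A: A toy model that saturates the bounds

Consider a uniform star with $M=R=1$, deformed irrotationally into the image of the unit ball under $e^{T}$, with $T$ symmetric and trace-free. Its gravitational energy is $-\frac3{10}\int_0^\infty\det(e^{2T}+s)^{-1/2}ds$. Through cubic order its Lagrangian is

$$
L_*=\tfrac1{10}{\rm tr}\,\dot T^2(1+2T)-\tfrac2{25}{\rm tr}\,T^2-\tfrac4{525}{\rm tr}\,T^3-\tfrac15{\rm tr}\,\mathcal E(T+T^2).
$$

The linear solution is $T=-\frac54(\mathcal E_0+F\mathcal E_2)$ with $F=(1-\nu)^{-1}$. Inserting it into the cubic terms gives

$$
\tfrac13\beta=\tfrac5{16}(F^2-F)-\tfrac5{112}F^2+\tfrac5{16}(F^2+2F)=\tfrac5{112}(13F^2+7F).
$$

This agrees with Eq. (12) for $g=1$ and $h=q=F$. With $\lambda_0=1/2$ and $I=2/5$, it equals every member of Eq. (13).

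For a star constrained to deform as a self-similar ellipsoid (Lai, Rasio & Shapiro 1993; Yu et al. 2026), the Lagrangian differs only by constant factors in the inertial and gravitational terms. When these are matched to $I$ and $\lambda_0$, its response is the left-hand member of Eq. (13).

Now put a fraction $s$ of the mass in a uniform sphere of radius $R$, and the rest in a core of radius $a_c\to0$. The core contributes at most $Ma_c^2$ to $\sigma$, so $d\sigma$ concentrates at the surface. Since $0\le\eta\le3$ (Appendix B), $\langle g\rangle/\langle1\rangle\to g(R)$. By Eq. (9), $\omega_+$ and $\omega_-$ then coincide, and Eq. (13) becomes an equality. The limiting Love number is $k_2=3s/(10-6s)$, which takes every value in $(0,3/4]$. This generalized Roche model also appears as an extremal case of the linear static problem (Ragazzo 2018).

## Appendix B: Monotonicity of the linear tide

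Define

$$
S=\langle1\rangle_a=\sigma(a)+\varrho a^5,\qquad \zeta=\frac{S}{a^5D},\qquad x_f=f(a)-\frac{\langle f\rangle_a}{S}=\frac1S\int_0^a\sigma f'\,db .
$$

Since $a^5D=\langle a^2/b^2\rangle_a$, we have $0<\zeta\le1$. Call a function *increasing* if it is non-negative and non-decreasing. Such a function has $x_f\ge0$.

**The operator $A$.** We have $K1=\zeta D$, so $\frac35D^{-1}K$ preserves positivity and has supremum norm at most $3/5$. By the Neumann series, $A^{-1}$ exists and preserves positivity. The same holds for the operator $A_a$ on $[0,a]$, obtained by replacing $R$ with $a$ in the second expression for $K$. This operator is symmetric with respect to $\langle\cdot\rangle_a$.

Equation (10) can be written as

$$
\partial f=3(1-\zeta)f+3\zeta x_f+\frac{2\,\partial(Af)}{5D}.
\tag{B1}
$$

If $Af$ is increasing, then $f\ge0$, and this is a Volterra equation for $f'$ with a non-negative source and kernel. The kernel is bounded because $\sigma=O(a^6)$. Iteration gives $f'\ge0$, so $A^{-1}$ preserves increasing functions.

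In particular, $g$ is increasing and strictly positive. Equations (6) and (10) give

$$
\gamma\equiv\frac{\langle g\rangle_a}{a^5}=Dg\Big(1-\frac\eta3\Big),\qquad c\equiv1+\frac32\int_a^R\varrho g'\,db=Dg\Big(1+\frac\eta2\Big),
\tag{B2}
$$

and hence $0\le\eta<3$.

**The map from $h$ to $q$.** The solution $q=\mathcal Ph$ of Eq. (7) minimizes $\langle(q-h)^2\rangle+\frac12\int\varrho a^4w^2da$. Thus $\mathcal P$ is symmetric and $0\le\mathcal P\le1$. Also $\min h\le q\le\max h$, since truncating $q$ to this range would otherwise lower the functional.

Let $h$ be increasing, and suppose that $J=\frac12\varrho a^5w$ is negative on some maximal interval. Then $J$ vanishes at both ends, and $q-h$ decreases inside. Because $dJ=(q-h)\,d\sigma$, $J$ cannot return to zero once it is negative. This is a contradiction, so $q$ is increasing.

**The series in $\nu$.** Equation (6) is solved by $h=\sum\nu^nh_n$ and $q=\sum\nu^nq_n$, with

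$$
h_0=g,\qquad q_n=\mathcal Ph_n,\qquad h_{n+1}=A^{-1}q_n .
$$

By induction, all $h_n$ and $q_n$ are increasing, and

$$
h_n,\;q_n\le g(R)^{n+1}.
\tag{B3}
$$

The operator $A^{-1}\mathcal P$ is self-adjoint for the form $\langle fAf\rangle$. Its spectral radius is $4/(5\omega_f^2)=\sup\langle f\mathcal Pf\rangle/\langle fAf\rangle$. This cannot exceed its supremum norm $g(R)$, so $\omega_f\ge\omega_-$.

The series for $h$ therefore converges in the norm $\langle h^2\rangle^{1/2}$ for $\omega<\omega_f$. Each term in Eq. (12) is a bounded linear or quadratic form in $h$, so the series for $\Pi$ converges there too. Replacing $f$ by $|f|$ does not lower the quotient above. The f-mode eigenfunction can therefore be taken non-negative, which gives $\lambda_f>0$.

**Two estimates.** Let $h$ be any increasing function and $q=\mathcal Ph$. We claim that

$$
x_h\le x_q+\tfrac12w,
\tag{B4}
$$

$$
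0\le B\equiv a^{-5}\big\langle g\,[h(a)-h]\big\rangle_a\le\tfrac12c\,w .
\tag{B5}
$$

Set $e=q-h+w/2$. Equation (7) states that $\langle q-h\rangle_a=\varrho a^5e$. Differentiating gives

$$
(\varrho e)'=-\varrho\,(h'+\tfrac32q').
\tag{B6}
$$

Since $\varrho e$ vanishes at $R$, we have $e\ge0$. The definitions give $S(x_q-x_h+w/2)=\sigma e$, which proves Eq. (B4).

For Eq. (B5), let $u$ solve $\frac12\varrho a^5\partial u=\int_0^au\,d\sigma$ with $u(0)=1$. It is increasing. Put $c_u=\varrho(u+\partial u/2)=a^{-5}\langle u\rangle_a$. Then $c_u\le Du$, and the calculation leading to Eq. (B6) gives $c_u'=-\frac32\varrho u'$. Hence, for $b\le a<R$,

$$
(A_au)(b)=c_u(a)+\tfrac52\big[D(b)u(b)-c_u(b)\big]\ge c_u(a),\qquad (A_ag)(b)=c(a).
$$

Since $A_a^{-1}$ preserves positivity, $u/c_u(a)\ge g/c(a)$ on $[0,a]$.

Green's identity for $u$ and $q$ reads $uJ=q\int_0^au\,d\sigma-\int_0^auh\,d\sigma$. It rearranges to

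$$
\tfrac12c_ua^5w=e\int_0^au\,d\sigma+\big\langle u\,[h(a)-h]\big\rangle_a .
$$

Dropping the first term on the right and using the comparison between $u$ and $g$ proves Eq. (B5).

Both estimates are linear in $(h,q)$. They apply to each pair $(h_n,q_n)$, and so they hold for the full series in the sense of $\preceq$.

## Appendix C: Proof of the bounds

For series whose coefficients depend on $a$, the relation $\preceq$ is meant at each $a$. It is preserved by addition, by integration, and by multiplication with a series that is $\succeq0$. The functions $g$, $D$, $\eta$, $\zeta$, $\gamma$ and $c$ do not depend on $\nu$.

### C1 The outer inequalities

Let $\bar h=g(R)F_-$. By Eq. (B3), $h\preceq\bar h$ and $q\preceq\bar h$. Therefore

$$
q\big(h-\tfrac7{20}q\big)\preceq\tfrac{13}{20}\bar h^2-(\bar h-q)\big(\tfrac{13}{20}\bar h-\tfrac7{20}q\big)\preceq\tfrac{13}{20}\bar h^2 .
$$

The last two terms of Eq. (12) are $\preceq0$. Using $\nu g(R)F_-^2=F_-^2-F_-$, we obtain $\Pi\preceq\langle g\rangle g(R)(13F_-^2+7F_-)/20$. This is the upper bound in Eq. (13).

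Next define

$$
C_a(f,k)=\langle fk\rangle_a-\frac{\langle f\rangle_a\langle k\rangle_a}{S},\qquad C=C_R .
$$

Differentiating with Eq. (4) gives

$$
\frac{dC_a(f,k)}{da}=\varrho a^4\big(5x_fx_k+x_k\,\partial f+x_f\,\partial k\big).
\tag{C1}
$$

So $C_a\ge0$ for increasing functions, which is Chebyshev's inequality. With Eq. (8),

$$
\langle h_{n+1}\rangle=\langle gq_n\rangle\ge\frac{\langle g\rangle}{\langle1\rangle}\langle h_n\rangle .
$$

Thus $\lambda\succeq\lambda_0F_+$, which gives the first inequality in Eq. (13).

### C2 The middle inequality

By Eq. (8), we must show that

$$
\Delta\equiv\Pi-\frac{\langle g\rangle\langle h\rangle+\frac{13}{20}\nu\langle gq\rangle\langle h\rangle}{\langle1\rangle}\succeq0 .
$$

The difficulty is the two negative terms in Eq. (12). We absorb them by bounding $\Delta$ below by one radial integral whose integrand is $\succeq0$.

**Step 1: reduction to one integral.** Integration by parts gives

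$$
Z=2\int\varrho a^4B\,\partial h\,da,\qquad C(gq,h)-C(gq,q)=\langle gq(h-q)\rangle=\frac12\int\varrho a^4gw(\eta q+w)\,da .
$$

Inserting these into Eq. (12), we obtain the identity

$$
\Delta=C(g,h)+\frac\nu2C(gq,h)+\frac{3\nu}{20}C(gq,q)+\int\varrho a^4\Big[\nu\eta gw\Big(\frac q4+\frac w{20}\Big)-\frac32B\,\partial h\Big]da .
\tag{C2}
$$

From the definitions, $B=\gamma x_h-a^{-5}C_a(g,h)$. We use this for three quarters of the last term:

$$
\tfrac32B=\tfrac38B+\tfrac98\gamma x_h-\tfrac98a^{-5}C_a(g,h).
$$

With $c_*=\frac32\int_a^R\varrho h'\,db\succeq0$, the $C_a$ piece contributes $\frac34\int c_*\,dC_a(g,h)$ to $\Delta$.

For the other two pieces, set $\bar B=B/c$ and $N=\frac98x_h+\frac38\bar B$. Since $B\preceq\gamma x_h$ and $\gamma\le c$, we have $\bar B\preceq x_h$. Equation (B2) then gives

$$
\tfrac98\gamma x_h+\tfrac38B=Dg\big[N-\eta\big(\tfrac38x_h-\tfrac3{16}\bar B\big)\big]\preceq DgN .
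$$

Together with Eqs. (B4) and (B5), $\bar B\preceq x_h$ also implies

$$
x_h\preceq N\preceq\tfrac32x_h,\qquad N\preceq x_h+\tfrac18x_q+\tfrac14w .
\tag{C3}
$$

Define

$$
y=\frac{\langle g\,[q(a)-q]\rangle_a}{S}\succeq0,\qquad W=\tfrac34(1+c_*)+\tfrac12\nu q,\qquad v=Wx_g+\tfrac12\nu y .
$$

Note that $x_{gq}=qx_g+y$. Apply Eq. (C1) to each $C$ in Eq. (C2), and discard terms that are $\succeq0$. The result is $\Delta\succeq\int\varrho a^4\mathcal I\,da$, with

$$
\mathcal I=\eta gWx_h+(v-DgN)\,\partial h+\tfrac12\nu(5y+gw)x_h+\nu\eta gq\big(\tfrac3{20}x_q+\tfrac14w\big).
\tag{C4}
$$

**Step 2: comparing the static and dynamical tides.** Let $c_h=1+\nu q+c_*$. By Eq. (6),

$$
c_h=\tfrac52Dh-\tfrac32a^{-5}\langle h\rangle_a\succeq Dh .
$$

On $[0,a]$ we have $A_ag=c(a)$ and $A_ah=c_h(a)-\nu[q(a)-q]$. The symmetry of $A_a$ therefore gives $c_h\langle g\rangle_a-c\langle h\rangle_a=\nu Sy$, that is,

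$$
j\equiv gx_h-hx_g=\frac{2\nu y}{5D}\succeq0 .
\tag{C5}
$$

Combining this with Eq. (B1) for $g$ and for $h$,

$$
\partial h=\eta h+\frac{\Theta}{Dg},\qquad 0\preceq\Theta\equiv\nu\big(\tfrac65\zeta y+\tfrac25gw\big)\preceq\tfrac12\nu(5y+gw).
\tag{C6}
$$

**Step 3: the sign of the integrand.** Equation (C6) splits Eq. (C4) as $\mathcal I=\mathcal I_1+\eta\,\mathcal I_2$, where

$$
\mathcal I_1=\frac{v\Theta}{Dg}+\tfrac12\nu(5y+gw)x_h-N\Theta,
$$

$$
\mathcal I_2=gWx_h+vh+\nu gq\big(\tfrac3{20}x_q+\tfrac14w\big)-gDhN .
$$

Since $W\succeq c_h/2\succeq Dh/2$, Eq. (C5) gives $v\succeq\frac12D(hx_g+j)=\frac12Dgx_h$. With Eqs. (C3) and (C6),

$$
\mathcal I_1\succeq\Theta x_h\big(\tfrac12+1-\tfrac32\big)=0 .
$$

For $\mathcal I_2$, Eq. (C5) gives $vh=W(gx_h-j)+\frac54Dhj$. Hence

$$
\begin{aligned}
\mathcal I_2={}&g(1+c_*)\big(\tfrac32x_h-N\big)+\nu gq\big(x_h+\tfrac3{20}x_q+\tfrac14w-N\big)\\
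&+(c_h-Dh)(gN-j)+\big(c_h-W+\tfrac14Dh\big)j .
\end{aligned}
$$

The first two terms are $\succeq0$ by Eq. (C3). The third is $\succeq0$ because $c_h\succeq Dh$ and $gN\succeq gx_h\succeq j$. The fourth is $\succeq0$ because $c_h\succeq W$. Thus $\Delta\succeq0$, which completes the proof of Eq. (13).

## Appendix D: Eliminating the moment of inertia

The following is a variant of the classical argument of Radau (1885). From Eqs. (4) and (B2),

$$
\frac{d}{da}\Big[M_a\Big(\frac{\langle g\rangle_a}{c}\Big)^{2/5}\Big]=5\varrho a^4\,\mathcal R(\eta),\qquad
\mathcal R(\eta)=\frac{1+\eta/2-\eta^2/10}{(1-\eta/3)^{3/5}(1+\eta/2)^{7/5}} .
$$

On $0\le\eta<3$, the derivative of $\mathcal R$ has the sign of $\eta(3\eta-1)$. Its minimum is therefore

$$
\mathcal R(\tfrac13)=\tfrac{52}{45}\big(\tfrac98\big)^{3/5}\big(\tfrac67\big)^{7/5}>0.9994 .
$$

Integrating to the surface, where $c=1$, gives $M(2\lambda_0)^{2/5}\ge0.9994\times5I/2$. Equation (15) follows.
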